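\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{times}

\title{A separation theorem for non-separable metrics on Polish spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Ana}{{\it\Sigma}^{1}_{1}}
\newcommand{\Coa}{{\it\Pi}^{1}_{1}}
\newcommand{\Hyp}{{\it\Delta}^{1}_{1}}
\newcommand{\bS}{{\bf\Sigma}}
\newcommand{\bP}{{\bf\Pi}}
\newcommand{\bG}{{\bf\Gamma}}
\newcommand{\bL}{{\bf\Lambda}}
\newcommand{\ck}{\omega_1^{\rm CK}}
\newcommand{\Hc}{{\cal H}}
\newcommand{\rk}{\mbox{\rm rk}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\fin}{\hfill$\square$\medskip}
\newcommand{\finclaim}{\hfill$\diamond$\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}

\begin{document}

\maketitle

\noindent {\bf Abstract.} We extend Louveau's separation theorem to all complete analytic metrics refining a Polish topology. This solves in ZFC a problem of Barua and Maitra on the Borel hierarchy of a product of discrete spaces. For ultrametrics we also treat the Borel Wadge classes, and deduce that Lipschitz games with real moves between Borel sets have Borel winning strategies.\bigskip

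{\footnotesize
\noindent {\it 2020 Mathematics Subject Classification.} Primary: 03E15, Secondary: 54H05, 03E60

\noindent {\it Keywords and phrases.} Borel class, Wadge class, non-separable metric, Gandy-Harrington topology, Borel strategy\par}

\section{Introduction}

We work in ZFC, and follow [K] for notation and classical results. Our subject begins with the solution of the section problem in [Lo1].

\begin{thm} (Louveau) \label{sections} Let $1\leq\xi<\omega_1$, $Y,Z$ be Polish spaces, and $A\subseteq Y\times Z$ be a Borel set with $\bS^0_\xi$ vertical sections. Then $A$ becomes $\bS^0_\xi$ when $Y$ is given a suitable finer Polish topology.\end{thm}

The hypothesis on the sections says that $A$ is $\bS^0_\xi$ when $Y$ is made discrete. So if a Borel set can be built in $\xi$ steps from arbitrary open sets of this non-separable space, then it can be built in $\xi$ steps from open sets which are Borel. The same question arises for infinite products.

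\head{Notation.} Let $X$ be a Polish space. For distinct $x,y\in X^\omega$, put $\delta(x,y):=2^{-n}$, where $n$ is least with $x(n)\neq y(n)$. The metric $\delta$ induces the product of the discrete topologies. The {\bf cylinder} with base $L\subseteq X^n$ is $[L]:=\{x\in X^\omega\mid x\vert n\in L\}$. The words ``Borel'' and ``analytic'' always refer to the Polish topology.\medskip

The first level was settled in [M-P-R], in connection with stopping times.

\begin{thm} (Maitra, Pestien, Ramakrishnan) Every Borel $\delta$-open subset of $X^\omega$ is a countable union of Borel cylinders.\end{thm}

The higher levels are studied in [B] and [B-M], in effective form. Let $X=\omega^\omega$, and let ${\it\Pi}^*_0$ be the class of cylinders with a $\Hyp$ base. For $1\leq\xi<\ck$, let ${\it\Sigma}^*_\xi$ be the class of unions of $\Hyp$ sequences of members of $\bigcup_{\eta<\xi}{\it\Pi}^*_\eta$, and ${\it\Pi}^*_\xi$ be its dual.

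\begin{thm} (Barua, Maitra; ZF+DC) \label{BM} Suppose that all subsets of $\omega^\omega$ have the Baire property for the Gandy-Harrington topology. Let $1\leq\xi<\ck$, and $A,B$ be $\Ana$ subsets of $(\omega^\omega)^\omega$. If a $\bS^0_\xi(\delta)$ set separates $A$ from $B$, then so does a ${\it\Sigma}^*_\xi$ set.\end{thm}

The hypothesis contradicts the axiom of choice. It holds, with all its relativizations, in the L\'evy-Solovay model and under AD. In these settings, therefore, a Borel subset of $X^\omega$ is $\bS^0_\xi(\delta)$ exactly when it has additive class $\xi$ in the hierarchy generated by the Borel cylinders.\footnote{The boldface identity is printed in [B-M] with the ordinary Borel classes of $X^\omega$. It has to be read with the classes generated by the Borel cylinders, which is what the relativization of Theorem \ref{BM} gives. Indeed, a cylinder is $\delta$-clopen whatever the Borel rank of its base.} Barua and Maitra ask whether this is provable in ZFC, and record that they cannot decide even the case $\xi=2$ (see Section 5 in [B-M]). We answer the question positively. In fact, the product structure plays no role.

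\begin{defi} A metric $d$ on a Polish space $X$ is {\bf analytic} if $\{(x,y)\mid d(x,y)<q\}$ is analytic for each rational $q$. It is {\bf admissible} if moreover it is complete, and every open subset of $X$ is $d$-open.

We write $\bS^0_\xi(d)$ and $\bP^0_\xi(d)$ for the usual classes of the metric space $(X,d)$. Let $\bS^*_1(d)$ be the class of Borel $d$-open sets, $\bP^*_\xi(d)$ be the dual of $\bS^*_\xi(d)$, and $\bS^*_\xi(d):=\big(\bigcup_{1\leq\eta<\xi}\bP^*_\eta(d)\big)_\sigma$ if $\xi\geq 2$.\end{defi}

The metric $\delta$ is admissible. So are\smallskip

\noindent - the maximum, on $Y\times Z$, of the discrete metric of $Y$ and a complete compatible metric of $Z$,

\noindent - the norm metric on the dual ball of a separable Banach space with its weak$^*$ topology, for instance on the ball of $\ell_\infty$,

\noindent - the uniform metric on the group of measure preserving automorphisms of $[0,1]$ and, more generally, the metric of any Polish topometric space in the sense of [BY-Be-Me], provided that it is complete.\smallskip

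Our main result is the following dichotomy.

\begin{thm} \label{main} Let $1\leq\xi<\omega_1$, $\mathbb{S}\in\bP^0_\xi(2^\omega)\setminus\bS^0_\xi$, $d$ be an admissible metric on a Polish space $X$, and $A,B$ be disjoint analytic subsets of $X$. Then exactly one of these statements is true:\smallskip

(a) some $\bS^*_\xi(d)$ set separates $A$ from $B$,\smallskip

(b) there is a continuous $f:2^\omega\rightarrow(X,d)$ with $\mathbb{S}\subseteq f^{-1}(A)$ and $\neg\mathbb{S}\subseteq f^{-1}(B)$.\smallskip

\noindent In particular, the Borel sets in $\bS^0_\xi(d)$ are exactly the $\bS^*_\xi(d)$ sets.\end{thm}

When $d$ is compatible with the topology of $X$, this is the theorem of [Lo-SR1], which we use. The first example above gives Theorem \ref{sections}. The metric $\delta$ gives the solution of the Barua-Maitra problem, and we also obtain its effective form.

\begin{thm} \label{products} (a) Let $X$ be a Polish space and $1\leq\xi<\omega_1$. A Borel subset of $X^\omega$ is $\bS^0_\xi(\delta)$ if and only if it has additive class $\xi$ in the hierarchy generated by the Borel cylinders.\smallskip

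(b) The conclusion of Theorem \ref{BM} holds in ZFC.\end{thm}

In the separable case, the results of [Lo1] and [Lo-SR1] were extended to Wadge classes in [Lo2] and [Lo-SR2]. We do the same for ultrametrics. Let $\cal W$ be the set of non self-dual Wadge classes of Borel subsets of $\omega^\omega$, including $\{\emptyset\}$ and $\{\omega^\omega\}$. The dual of $\bG$ is denoted by $\check\bG$.

\begin{thm} \label{wadge} Let $\bG\in{\cal W}$, $\mathbb{S}\in\check\bG\setminus\bG$, $d$ be an admissible ultrametric on a Polish space $X$, and $A,B$ be disjoint analytic subsets of $X$. Then exactly one of these statements is true:\smallskip

(a) there are a Borel $d$-continuous $g:X\rightarrow\omega^\omega$ and $S\in\bG$ such that $g^{-1}(S)$ separates $A$ from $B$,\smallskip

(b) there is a continuous $f:\omega^\omega\rightarrow(X,d)$ with $\mathbb{S}\subseteq f^{-1}(A)$ and $\neg\mathbb{S}\subseteq f^{-1}(B)$.\end{thm}

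This has a consequence which mentions no hierarchy. Call a map $r$ between sets of sequences {\bf adapted} if $r(x)\vert n$ depends only on $x\vert n$, for each $n$.

\begin{thm} \label{quant} Let $X$ be a Polish space, and $A\subseteq X^\omega$ be Borel. Then there are a countable $D\subseteq X$ and a Borel adapted map $r:X^\omega\rightarrow D^\omega$ such that $A=r^{-1}(A)$.\end{thm}

In the {\bf Lipschitz game} of $A,B\subseteq X^\omega$, players I and II alternately choose $x(0),y(0),x(1),y(1),\ldots$ in $X$, and II wins if $x\in A\Leftrightarrow y\in B$.

\begin{cor} \label{games} If $X$ is a nonempty Polish space and $A,B\subseteq X^\omega$ are Borel, then one of the players has a Borel winning strategy in the Lipschitz game of $A,B$.\end{cor}

This fails for general Borel payoffs. A Borel set with full projection and no Borel uniformization gives a game of length two which II wins, but not with a Borel strategy.\medskip

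The proof of Theorem \ref{BM} follows Louveau's category argument, which needs the Baire property of the separating set for the Gandy-Harrington topology. An arbitrary cylinder need not have it. We use instead the topology generated by the $\Ana$ sets together with the $d$-open sets, on a well chosen separable subspace. The Baire property is then automatic, but the category argument produces balls whose centers are not effective. Lemma \ref{key} replaces such a ball with a uniform neighborhood of a $\Hyp$ set.\medskip

Section 2 collects the known results that we need, and introduces this topology and some closure operators. Theorems \ref{main} and \ref{products} are proved in Section 3, Theorem \ref{wadge} in Section 4, and Theorem \ref{quant} in Section 5. In Section 6 we show that Theorem \ref{main} needs both the completeness of $d$ and the fact that $d$ refines the topology.

\section{Preliminaries}

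\subsection{The separable case}

The next statement is in [Lo-SR1] for (a), and in [Lo-SR2] for (b) (see also Section 5 in [D-G-HT-T]).

\begin{thm} (Louveau, Saint Raymond) \label{LSR} Let $A,B$ be disjoint analytic subsets of a Polish space $Z$.\smallskip

(a) If no $\bS^0_\xi$ set separates $A$ from $B$ and $\mathbb{S}\in\bP^0_\xi(2^\omega)$, then there is a continuous $f:2^\omega\rightarrow Z$ with $\mathbb{S}\subseteq f^{-1}(A)$ and $\neg\mathbb{S}\subseteq f^{-1}(B)$.\smallskip

(b) If $Z=\omega^\omega$, $\bG\in{\cal W}$, no $\bG$ set separates $A$ from $B$ and $\mathbb{S}\in\check\bG$, then there is a continuous $f:\omega^\omega\rightarrow Z$ with the same two properties.\end{thm}

\noindent {\bf Notation.} Given classes $\bG_n$ of subsets of $\omega^\omega$, let $S_\xi\big((\bG_n)_{n\in\omega}\big)$ be the class of the sets
$$\bigcup_{i\in\omega}(S_i\cap G_i)\cup\Big(S\setminus\bigcup_{i\in\omega}G_i\Big),$$
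where the $G_i$ are pairwise disjoint $\bS^0_\xi$ sets, $S_i\in\bigcup_{n\geq 1}\bG_n$ and $S\in\bG_0$. The following is proved in [Lo-SR2] (see also Theorem 5.1.3 in [L2]).

\begin{thm} (Louveau, Saint Raymond) \label{descr} Every member of $\cal W$ belongs to the least family of classes containing $\{\emptyset\}$ and closed under duality and the operations $S_\xi$, $1\leq\xi<\omega_1$.\end{thm}

For a set $C$ of infinite sequences and a finite sequence $s$, put $C/s:=\{\alpha\mid s\alpha\in C\}$. Recall that the Wadge order on the Borel subsets of $\omega^\omega$ is well-founded. Moreover, if a Borel set $C$ is self-dual, then each $\alpha\in\omega^\omega$ has an initial segment $s$ with $C/s<_WC$ (see [W]). These two facts give the following.

\begin{lem} (Wadge) \label{local} If $C\subseteq\omega^\omega$ is Borel, then each $\alpha\in\omega^\omega$ has an initial segment $s$ such that $C/s$ is not self-dual.\end{lem}

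\subsection{Borel $d$-open sets}

We use Novikov's theorem (28.5 in [K]) in this form: if an analytic set is covered by a sequence of co-analytic sets, then it is covered by Borel subsets of them.

\head{Notation.} From now on, $\overline{S}$ is the closure of $S$ for $d$, and $(S)_r:=\{x\mid\exists y\in S\ \ d(x,y)<r\}$. If $d$ and $S$ are analytic, then so are these two sets.

\begin{lem} \label{open} Let $d$ be an analytic metric on $X$, and $E,S$ be analytic sets with $E\cap\overline{S}=\emptyset$.\smallskip

(a) There is a Borel $d$-continuous $h:X\rightarrow[0,1]$ which is positive on $E$ and vanishes on $S$.\smallskip

(b) If $d$ is an ultrametric, then there are Borel sets $C_k$ with $C_k=(C_k)_{2^{-k}}$ and $E\subseteq\bigcup_kC_k\subseteq\neg S$.\end{lem}

\noindent {\bf Proof.} Novikov's theorem gives Borel sets $E_k$, disjoint from $(S)_{2^{-k}}$, which cover $E$.\smallskip

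(a) Write $C\ll C'$ if $(C)_r\subseteq C'$ for some $r>0$. If this holds with $C$ analytic and $C'$ co-analytic, then $(C)_{r/2}$ and $(\neg C')_{r/2}$ are disjoint analytic sets, and a Borel set $C''$ separating them satisfies $C\ll C''\ll C'$. For a fixed $k$, we can thus find Borel sets $C_q$, for dyadic $q\in(0,1)$, with $S\ll C_q\ll C_{q'}\ll\neg E_k$ if $q<q'$. As in Urysohn's lemma, $h_k(x):=\inf(\{q\mid x\in C_q\}\cup\{1\})$ is $d$-continuous. It is also Borel, equal to $0$ on $S$ and to $1$ on $E_k$. Take $h:=\sum_k2^{-k-1}h_k$.\smallskip

(b) The relation $d(x,y)<2^{-k}$ is an analytic equivalence relation. The saturations of $E_k$ and $S$ are disjoint and analytic, so an invariant Borel set $C_k$ separates them (see 14.14 in [K]).\fin

By (a), each $\bS^*_1(d)$ set has the form $\{h>0\}$ with $h$ Borel and $d$-continuous. Hence $\bS^*_1(d)\subseteq\bS^*_2(d)$, and the classes $\bS^*_\xi(d)$ increase with $\xi$. By (b), $\bS^*_\xi(\delta)$ is the additive class $\xi$ generated by the Borel cylinders.

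\subsection{Topologies}

Our reference for the effective theory is [Mo]. Say that $d$ is {\bf effective} if\smallskip

\noindent - $X$ is $\omega^\omega$, up to a recursive homeomorphism, and $d$ is complete,

\noindent - the relation $d(x,y)<q$ is $\Ana$ in $x,y$ and the rational $q$,

\noindent - any two distinct points lie in disjoint $d$-open $\Hyp$ sets.\smallskip

The metric $\delta$ on $(\omega^\omega)^\omega$ is effective. An admissible metric on an uncountable Polish space, transferred to $\omega^\omega$ by a Borel isomorphism, is effective relative to some real. This transfer does not affect our conclusions, and all the arguments below relativize. So we assume until the end of this section that $d$ is effective.\medskip

Put $\Omega:=\{x\in X\mid\omega_1^x=\ck\}$. An operator $F$ on the $\Ana$ sets is {\bf uniform} if an index of $F(S)$ can be computed from an index of $S$. We need five standard facts.\medskip

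\noindent (F1) The set $\Omega$ is $\Ana$, and the Gandy-Harrington topology, generated by the $\Ana$ sets, is Polish on $\Omega$ (see [L1]).\smallskip

\noindent (F2) If $x\in\Omega$, then every nonempty $\Ana(x)$ set meets $\Omega$. This is the Gandy basis theorem relative to $x$.\smallskip

\noindent (F3) If $x\in\Omega$ belongs to a $\Coa$ set, then it belongs to a $\Hyp$ subset of it. Indeed, the well-founded tree witnessing the membership is recursive in $x$, so its rank is less than $\ck$.\smallskip

\noindent (F4) There are a $\Coa$ set $W\subseteq\omega$, a $\Coa$ set $C^+\subseteq\omega\times X$ and a $\Ana$ set $C^-\subseteq\omega\times X$ such that $C^+_i=C^-_i$ if $i\in W$, and these sections are exactly the $\Hyp$ sets. This coding is uniform in a real parameter.\smallskip

\noindent (F5) If $F$ is uniform, $S$ is $\Ana$ and $F(S)=\emptyset$, then $F(U)=\emptyset$ for some $\Hyp$ set $U\supseteq S$. This is the first reflection theorem (see Section 1 in [H-Ma-S]).

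\head{Notation.} As there are countably many $\Ana$ sets, we can fix a countable set $D_0\subseteq X$ which meets every nonempty $\Ana$ set, and also every nonempty set $S\cap(\{z\})_{2^{-k}}$ with $S\in\Ana$, $z\in D_0$ and $k\in\omega$. Put $Z_0:=\overline{D_0}$. Then $(Z_0,d)$ is Polish, and
\begin{equation}\label{reflect}
Z_0\cap\overline{S}\subseteq\overline{Z_0\cap S}\ \mbox{ for each }S\in\Ana .
\end{equation}
Indeed, let $x\in Z_0\cap\overline{S}$, and $z\in D_0$ with $d(x,z)<2^{-k}$. The ball $(\{z\})_{2^{-k}}$ is a neighborhood of $x$, so it meets $S$, and thus $D_0\cap S$.\medskip

We equip $\mathbb{P}:=Z_0\cap\Omega$ with the topology generated by the traces of the $\Ana$ sets and of the $d$-open sets. It is homeomorphic to the diagonal of the product of the Polish spaces $\Omega$ and $(Z_0,d)$. This diagonal is closed, by the last clause in the definition of an effective metric. So $\mathbb{P}$ is Polish, and the trace on $\mathbb{P}$ of any $\bS^0_\xi(d)$ set has the Baire property. We write $E\subseteq^*E'$ if $\mathbb{P}\cap E\setminus E'$ is meager in $\mathbb{P}$. ``Almost every'' means outside a meager subset of $\mathbb{P}$.

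\begin{lem} \label{key} Let $R\in\Ana$, and $O$ be a $d$-open set with $R\cap O\subseteq^*\emptyset$.\smallskip

(a) If $O=X$, then $R=\emptyset$.\smallskip

(b) For each $x\in\mathbb{P}\cap O$, there are $k\in\omega$ and a $\Hyp$ set $Q$ containing $x$ with $(Q)_{2^{-k}}\cap R=\emptyset$.\end{lem}

\noindent {\bf Proof.} The set $R\cap O\cap\mathbb{P}$ is open and meager in $\mathbb{P}$, so it is empty.\smallskip

(a) If $R\neq\emptyset$, then $R\cap\Omega$ is a nonempty $\Ana$ set by (F1) and (F2). It meets $D_0$, so $R$ meets $\mathbb{P}$.\smallskip

(b) Suppose that $x\in\overline{R}$. For each $k$, the $\Ana(x)$ set $R\cap(\{x\})_{2^{-k}}$ is nonempty, and meets $\Omega$ by (F2). Thus $x\in\overline{R\cap\Omega}$, and $x\in\overline{R\cap\mathbb{P}}$ by (\ref{reflect}). This is impossible since $x\in O$. So there is $k$ such that $x$ is in the $\Coa$ set $\neg(R)_{2^{-k}}$, and (F3) gives $Q$.\fin

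\subsection{Closure operators}

For $S\in\Ana$ and $1\leq\xi<\ck$, we define inductively
$$\begin{array}{rl}
{\cal U}_\xi(S):= & \!\!\{U\in\Hyp\mid\exists\eta\ \ 1\leq\eta<\xi\ \wedge\ c_\eta(U)\cap S=\emptyset\},\\[4pt]
c_\xi(S):= & \!\!\overline{S}\setminus\bigcup{\cal U}_\xi(S).
\end{array}$$
In particular $c_1(S)=\overline{S}$. These operators replace the closures for the topologies $T_\xi$ of [Lo1], and Lemma \ref{cat} is modeled on the category argument in that paper.

Each $c_\xi$ is monotone. Moreover, $x\notin\bigcup{\cal U}_\xi(S)$ if and only if
$$\forall i\in\omega\ \ \forall\eta\in[1,\xi)\ \ \big(i\notin W\ \vee\ x\notin C^+_i\ \vee\ c_\eta(C^-_i)\cap S\neq\emptyset\big).$$
By effective transfinite recursion, $\bigcup{\cal U}_\xi(S)$ is $\Coa$, $c_\xi(S)$ is $\Ana$, and an index of $c_\xi(S)$ can be computed from an index of $S$ and a notation for $\xi$.

\begin{lem} \label{sep} Let $S\in\Ana$, and $E$ be an analytic set disjoint from $c_\xi(S)$. Then some $\bS^*_\xi(d)$ set separates $E$ from $S$.\end{lem}

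\noindent {\bf Proof.} We use induction on $\xi$. Let $U\in{\cal U}_\xi(S)$, with witness $\eta$. As $S$ misses $c_\eta(U)$, some $\bS^*_\eta(d)$ set separates $S$ from $U$. Its complement $F_U$ contains $U$ and misses $S$. The family ${\cal U}_\xi(S)$ is countable, so $E\setminus\bigcup{\cal U}_\xi(S)$ is analytic. It misses $\overline{S}$, so Lemma \ref{open} separates it from $S$ by some $G\in\bS^*_1(d)$. The union of $G$ and the sets $F_U$ is as desired.\fin

\begin{defi} Let $x\in\mathbb{P}$. A {\bf $1$-neighborhood} of $x$ is a $d$-open $\Ana$ set containing $x$. If $\xi\geq 2$, a {\bf $\xi$-neighborhood} of $x$ is a set $c_\eta(V)$, where $1\leq\eta<\xi$ and $x\in V\in\Ana$.\end{defi}

\begin{lem} \label{nbhd} Let $N$ be a $\xi$-neighborhood of $x\in\mathbb{P}$, and $R\in\Ana$.\smallskip

(a) If $N\cap R=\emptyset$, then $x\notin c_\xi(R)$.\smallskip

(b) If $R\cap O\subseteq^*\emptyset$ for some $d$-open set $O$ containing $x$, then $N\setminus R$ contains a $\xi$-neighborhood of $x$.\end{lem}

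\noindent {\bf Proof.} (a) This is clear if $\xi=1$. Otherwise, write $N=c_\eta(V)$. By (F5), applied to the operator $V\mapsto c_\eta(V)\cap R$, the set $V$ is contained in a member of ${\cal U}_\xi(R)$.\smallskip

(b) Let $k$ and $Q$ be given by Lemma \ref{key}.(b). If $\xi=1$, take $N\cap(Q)_{2^{-k}}$. Otherwise, write $N=c_\eta(V)$ and take $c_\eta(V\cap Q)$. This set is contained in $N\cap\overline{Q}$, and $\overline{Q}\subseteq(Q)_{2^{-k}}$ misses $R$.\fin

\begin{lem} \label{cat} Let $1\leq\xi<\ck$, and $G\in\bS^0_\xi(d)$.\smallskip

(a) Almost every $x\in\mathbb{P}\cap G$ has a $\xi$-neighborhood $N$ and a $d$-open neighborhood $O$ with $N\cap O\subseteq^*G$.\smallskip

(b) If $S\in\Ana$, $O$ is $d$-open and $S\cap O\subseteq^*\neg G$, then $c_\xi(S)\cap O\subseteq^*\neg G$.\end{lem}

\noindent {\bf Proof.} We prove both statements by induction on $\xi$.\smallskip

(a) If $\xi=1$, take $N:=X$ and $O:=G$. Otherwise $G$ is a countable union of sets $F\in\bP^0_\eta(d)$ with $\eta<\xi$, and we can treat each $F$ separately. By the Baire property, for almost every $x\in\mathbb{P}\cap F$ there are $V\in\Ana$ and a $d$-open set $O$ with $x\in V\cap O\subseteq^*F$. By (b) at level $\eta$, $c_\eta(V)\cap O\subseteq^*F\subseteq G$.\smallskip

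(b) Let $x\in\mathbb{P}\cap G\cap O$ satisfy (a), with witnesses $N$ and $O'\subseteq O$. Then $N\cap S\cap O'\subseteq^*\emptyset$. Lemma \ref{nbhd}.(b), applied to $R:=N\cap S$, gives a $\xi$-neighborhood of $x$ disjoint from $S$. So $x\notin c_\xi(S)$, by Lemma \ref{nbhd}.(a).\fin

\section{Borel classes}

\begin{lem} \label{kernel} Let $d$ be effective, $1\leq\xi<\ck$, and $A,B\in\Ana$. If some $G\in\bS^0_\xi(d)$ separates $A\cap Z_0$ from $B\cap Z_0$, then $A\cap c_\xi(B)=\emptyset$.\end{lem}

\noindent {\bf Proof.} We have $A\subseteq^*G$ and $B\subseteq^*\neg G$. By Lemma \ref{cat}.(b), $c_\xi(B)\subseteq^*\neg G$. Thus $A\cap c_\xi(B)\subseteq^*\emptyset$, and Lemma \ref{key}.(a) applies.\fin

\noindent {\bf (A) The boldface case}

\head{Proof of Theorem \ref{main}.} If (b) holds, then no $\bS^0_\xi(d)$ set separates $A$ from $B$, since its pre-image by $f$ would be $\mathbb{S}$. So (a) and (b) are incompatible, and the last assertion of the theorem follows from the dichotomy with $B=\neg A$.

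If $X$ is countable, then $(X,d)$ is Polish, all sets are Borel, and Theorem \ref{LSR}.(a) applies. So we may suppose that $d$ is effective, $\xi<\ck$ and $A,B\in\Ana$. The traces of $A$ and $B$ on $(Z_0,d)$ are analytic, because $d$ refines the original Polish topology. If (b) fails, then Theorem \ref{LSR}.(a) separates them by a $\bS^0_\xi$ subset of $(Z_0,d)$, which is the trace of a $\bS^0_\xi(d)$ set. Lemmas \ref{kernel} and \ref{sep} now give (a).\fin

\begin{cor} Let $d$ be admissible and $1\leq\xi<\omega_1$. If a Borel function $u:X\rightarrow\mathbb{R}$ is of Baire class $\xi$ for $d$, then it is in the Baire class $\xi$ generated by the Borel $d$-continuous functions.\end{cor}

\noindent {\bf Proof.} The pre-images of the rational open intervals are Borel and $\bS^0_{\xi+1}(d)$, hence $\bS^*_{\xi+1}(d)$. By Lemma \ref{open}.(a), they are $\bS^0_{\xi+1}$ for the separable metrizable topology generated by that of $X$ and countably many Borel $d$-continuous functions. Apply 24.3 and 24.10 in [K] to this topology.\fin

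\noindent {\bf (B) The lightface case}

\head{Proof of Theorem \ref{products}.} Part (a) is the last assertion of Theorem \ref{main} for $\delta$, by the remark after Lemma \ref{open}. For (b), by Lemma \ref{kernel}, it is enough to prove the effective form of Lemma \ref{sep}: if $E,S\in\Ana$ and $E\cap c_\xi(S)=\emptyset$, then some ${\it\Sigma}^*_\xi$ set separates $E$ from $S$. We use induction on $\xi$, and code the classes as in [Lo1] and [B-M].

Let $W_\xi$ be the set of $i\in W$ with $C^+_i\in\bigcup_{\eta<\xi}{\it\Pi}^*_\eta$. Coding a cylinder is a $\Coa$ property of $i$. For $\eta\geq 1$ and $i\in W$, the set $C^+_i$ is ${\it\Pi}^*_\eta$ exactly when $\neg C^+_i=\bigcup_nC^+_{\alpha(n)}$ for some $\Hyp$ sequence $\alpha$ of elements of $W_\eta$. So $W_\xi$ is $\Coa$, by effective transfinite recursion, and so is
$$I:=\{i\in W_\xi\mid C^-_i\cap S=\emptyset\}.$$

\noindent {\bf Claim.} {\it The sets $C^+_i$, for $i\in I$, cover $E$.}\medskip

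By the induction hypothesis, each $U\in{\cal U}_\xi(S)$ is contained in one of these sets, as in Lemma \ref{sep}. The set $E':=E\setminus\bigcup{\cal U}_\xi(S)$ is $\Ana$ and misses $\overline{S}$. The $\Hyp$-selection principle (4B.5 in [Mo]) gives a $\Hyp$ function $k$ such that $x\vert k(x)$ has no extension in $S$ when $x\in E'$. For each $n$, the $\Ana$ sets $\{x\vert n\mid x\in E'\wedge k(x)=n\}$ and $\{y\vert n\mid y\in S\}$ are disjoint, so a $\Hyp$ set $L_n$ separates them. The cylinders $[L_n]$ cover $E'$ and miss $S$.\finclaim

Selection now gives a $\Hyp$ function $j$ with $j(x)\in I$ and $x\in C^+_{j(x)}$ for $x\in E$. Choose a $\Hyp$ set $J$ with $j[E]\subseteq J\subseteq I$. Then $\bigcup_{i\in J}C^+_i$ is ${\it\Sigma}^*_\xi$ and separates $E$ from $S$.\fin

\section{Wadge classes}

We first prove a general statement about decision trees, valid for every admissible metric. Such trees are close to the descriptions in [Lo2] and [Lo-SR2] and to the flowcharts in [Ki-Sa], where the separable case is treated.

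\begin{defi} A {\bf scheme} consists of a nonempty well-founded tree $T\subseteq\omega^{<\omega}$, in which every non-terminal node $t$ has all the successors $tn$, an ordinal $1\leq\xi_t<\omega_1$ for each non-terminal $t$, and an analytic set $A_t\subseteq X$ for each terminal $t$. We define families $\Hc_t$ of subsets of $X$, starting from the terminal nodes.\smallskip

\noindent $\bullet$ If $t$ is terminal, then $E\in\Hc_t$ when $E\cap A_t=\emptyset$.\smallskip

\noindent $\bullet$ Otherwise, $E\in\Hc_t$ when there are $G_i\in\bS^0_{\xi_t}(d)$ and $n_i\geq 1$, for $i\in\omega$, such that $E\cap G_i\in\Hc_{tn_i}$ for each $i$, and $E\setminus\bigcup_iG_i\in\Hc_{t0}$.\smallskip

\noindent The families $\Hc^*_t$ are defined in the same way, with $\bS^*_{\xi_t}(d)$ instead of $\bS^0_{\xi_t}(d)$.\end{defi}

All these families are closed under subsets. Call the scheme {\bf effective} if $T$ is recursive, notations for the $\xi_t$ are given recursively, and the $A_t$ are uniformly $\Ana$. When $d$ and the scheme are effective, we define operators $\partial_t$ on the $\Ana$ sets. If $t$ is terminal, then $\partial_t(E):=E\cap A_t$. Otherwise $\partial_t(E):=\partial_{t0}\big(K_t(E)\big)$, where
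$$K_t(E):=E\cap\bigcap\big\{c_{\xi_t}(\neg U)\mid U\in\Hyp\ \wedge\ \exists n\geq 1\ \ \partial_{tn}(E\cap U)=\emptyset\big\}.$$
By induction, $\partial_t$ is monotone and $\partial_t(E)\subseteq E$. A point $x\in E$ is in $K_t(E)$ if and only if
$$\forall i\in\omega\ \ \forall n\geq 1\ \ \big(i\notin W\ \vee\ \partial_{tn}(E\cap C^-_i)\neq\emptyset\ \vee\ x\in c_{\xi_t}(\neg C^+_i)\big).$$
By effective transfinite recursion, $K_t(E)$ and $\partial_t(E)$ are $\Ana$, with indices computable from $t$ and an index of $E$. By (F4), this computation and that for $c_\xi$ are uniform in a real parameter.

\begin{thm} \label{scheme} For an admissible metric and a scheme, the following are equivalent:\smallskip

(a) $X\in\Hc^*_\emptyset$,\smallskip

(b) $Z\in\Hc_\emptyset$ for each $d$-closed $d$-separable $Z\subseteq X$.\smallskip

\noindent In the effective case, they are also equivalent to\smallskip

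(c) $\partial_\emptyset(X)=\emptyset$.\end{thm}

\noindent {\bf Proof.} Clearly (a) implies (b), and the converse holds if $X$ is countable. So we may suppose that $d$ and the scheme are effective. Both claims below are proved by induction on $t$.

\head{Claim 1.} {\it Let $E\in\Ana$, $O$ be $d$-open, and $M\in\Hc_t$ with $E\cap O\subseteq^*M$. Then $\partial_t(E)\cap O\subseteq^*\emptyset$.}\medskip

This is clear if $t$ is terminal. Otherwise, let $(G_i,n_i)_{i\in\omega}$ witness $M\in\Hc_t$, and fix $i$. By Lemma \ref{cat}.(a), almost every $x\in\mathbb{P}\cap O\cap G_i$ has a $\xi_t$-neighborhood $N$ and a $d$-open neighborhood $O'\subseteq O$ with $N\cap O'\subseteq^*G_i$. We check that such an $x$ is not in $K_t(E)$.

We have $E\cap N\cap O'\subseteq^*M\cap G_i\in\Hc_{tn_i}$. By the induction hypothesis, $R:=\partial_{tn_i}(E\cap N)$ satisfies $R\cap O'\subseteq^*\emptyset$. Lemma \ref{nbhd}.(b) gives a $\xi_t$-neighborhood $N'\subseteq N\setminus R$ of $x$, and
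$$\partial_{tn_i}(E\cap N')\subseteq R\cap N'=\emptyset .$$
By (F5), there is a $\Hyp$ set $U\supseteq N'$ with $\partial_{tn_i}(E\cap U)=\emptyset$. By Lemma \ref{nbhd}.(a), $x\notin c_{\xi_t}(\neg U)$, so that $x\notin K_t(E)$.

It follows that $K_t(E)\cap O\subseteq^*M\setminus\bigcup_iG_i\in\Hc_{t0}$. It remains to apply the induction hypothesis to $t0$.\finclaim

\noindent {\bf Claim 2.} {\it If $E\in\Ana$ and $\partial_t(E)=\emptyset$, then $E$ is contained in a Borel member of $\Hc^*_t$.}\medskip

If $t$ is terminal, this is Lusin's separation theorem. Otherwise, list as $(U_i,n_i)_{i\in\omega}$ the pairs with $U_i\in\Hyp$, $n_i\geq 1$ and $\partial_{tn_i}(E\cap U_i)=\emptyset$. The induction hypothesis gives Borel sets $E_i\in\Hc^*_{tn_i}$ containing $E\cap U_i$, and a Borel set $K\in\Hc^*_{t0}$ containing $K_t(E)$. The analytic set $E\setminus K$ is covered by the co-analytic sets $\neg c_{\xi_t}(\neg U_i)$, and thus by Borel subsets $B_i$ of them. Lemma \ref{sep} gives $G_i\in\bS^*_{\xi_t}(d)$ with $B_i\subseteq G_i\subseteq U_i$. The Borel set
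$$E':=\Big(K\cup\bigcup_iG_i\Big)\cap\bigcap_i(E_i\cup\neg G_i)$$
contains $E$. It is in $\Hc^*_t$, since $E'\cap G_i\subseteq E_i$ and $E'\setminus\bigcup_iG_i\subseteq K$.\finclaim

If (b) holds, then we apply Claim 1 with $E=O=X$ and $M=Z_0$. Lemma \ref{key}.(a) then gives (c). By Claim 2, (c) implies (a).\fin

\noindent {\bf Notation.} Let $\bG\in{\cal W}$. The dual of $S_\xi\big((\bG_n)_n\big)$ is $S_\xi\big((\check\bG_n)_n\big)$. So Theorem \ref{descr} gives a tree $T$ and ordinals $\xi_t$ as above, and classes $\bG_t$ such that $\bG_\emptyset=\bG$, $\bG_t=S_{\xi_t}\big((\bG_{tn})_n\big)$ if $t$ is not terminal, and $\bG_t$ is $\{\emptyset\}$ or $\{\omega^\omega\}$ if $t$ is terminal. Given analytic sets $A,B$, we put $A_t:=A$ at the terminal nodes with $\bG_t=\{\emptyset\}$, and $A_t:=B$ at the other ones. This is the {\bf scheme of} $(\bG,A,B)$. We write $\bG(d)$ for the class of pre-images of $\bG$ sets by $d$-continuous maps.

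\begin{lem} \label{equiv} Let $d$ be an admissible ultrametric, $\bG\in{\cal W}$, and $A,B$ be disjoint analytic sets. The following are equivalent:\smallskip

(a) there are $S\in\bG$ and Borel sets $C_j$, each of them a union of open balls of one positive radius, such that $g^{-1}(S)$ separates $A$ from $B$, where $g(x):=\big(\chi_{C_j}(x)\big)_{j\in\omega}$,\smallskip

(b) some $\bG(d)$ set separates $A$ from $B$,\smallskip

(c) for each $d$-closed $d$-separable $Z$, some $\bG(d\vert Z)$ set separates $A\cap Z$ from $B\cap Z$,\smallskip

(d) $X\in\Hc^*_\emptyset$, for the scheme of $(\bG,A,B)$.\end{lem}

\noindent {\bf Proof.} The map $g$ in (a) is Borel and $d$-continuous. So (a) implies (b), which implies (c). Given a map $g$, say that $S$ {\bf works} on $E$ if $g^{-1}(S)$ separates $A\cap E$ from $B\cap E$.

Suppose (c). Let $g:Z\rightarrow\omega^\omega$ be $d$-continuous. If a $\bG_t$ set works on $E\subseteq Z$, then $E\in\Hc_t$. This follows by induction on $t$, since the pre-image by $g$ of a $\bS^0_{\xi_t}$ set is the trace on $Z$ of a $\bS^0_{\xi_t}(d)$ set. Thus $Z\in\Hc_\emptyset$ for each $Z$ as in (c), and Theorem \ref{scheme} gives (d).

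Suppose (d). Choose witnesses for $X\in\Hc^*_\emptyset$, then for each of the resulting pieces, and so on down to the terminal nodes. Only countably many sets are used. By Lemma \ref{open}.(b), there is $g$ as in (a) such that every witness used at a node $t$ is the pre-image by $g$ of a $\bS^0_{\xi_t}$ subset of $\omega^\omega$. We check by induction that some $\bG_t$ set works on each piece $E$ arising at $t$. This is clear if $t$ is terminal. Otherwise, let $\big(g^{-1}(G_i),n_i\big)_i$ be the witnesses for $E$. There are $S_i\in\bG_{tn_i}$ working on $E\cap g^{-1}(G_i)$, and $S\in\bG_{t0}$ working on the rest of $E$. By 22.16 in [K], we can shrink the $G_i$ to pairwise disjoint $\bS^0_{\xi_t}$ sets with the same union. Then $\bigcup_i(S_i\cap G_i)\cup(S\setminus\bigcup_iG_i)$ is in $\bG_t$ and works on $E$.\fin

\noindent {\bf Proof of Theorem \ref{wadge}.} If (a) and (b) both held, then $\mathbb{S}=(g\circ f)^{-1}(S)$ would be in $\bG$. If (a) fails, then condition (c) in Lemma \ref{equiv} fails for some $Z$. The space $(Z,d)$ is Polish and zero-dimensional, so we can view it as a closed subset of $\omega^\omega$. No $\bG$ set separates the analytic sets $A\cap Z$ and $B\cap Z$. Theorem \ref{LSR}.(b) gives a map $f$ which takes its values in $Z$, and therefore witnesses (b).\fin

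\section{Borel strategies}

Theorem \ref{quant} is trivial if $X$ is countable, and depends only on the Borel structure of $X$. So we take $X=\omega^\omega$, and put $H:=X^\omega$. Each $\bG\in{\cal W}$ has a complete set, and $\delta$-continuous maps defined on the sets $[\{p\}]$, $p\in X^n$, can be glued together. This gives the following property, for any $A\subseteq H$ and $L\subseteq X^n$.\medskip

\noindent $(*)$ If $A/p\in\bG(\delta)$ for each $p\in L$, then some $\bG(\delta)$ set separates $A\cap[L]$ from $[L]\setminus A$.

\begin{lem} \label{tail} Let $A\subseteq H$ be Borel, $\bG\in{\cal W}$, and $n\in\omega$.\smallskip

(a) The set $\{p\in X^n\mid A/p\in\bG(\delta)\}$ is co-analytic.\smallskip

(b) Let $L$ be a Borel subset of this set, and $q\in X^n$ with $A/q\notin\check\bG(\delta)$. Then there are a countable $D\subseteq X$ and a Borel adapted $r:[L]\rightarrow D^\omega$ such that $r(x)\vert n=q$ and $x\in A\Leftrightarrow r(x)\in A$, for each $x\in[L]$.\end{lem}

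\noindent {\bf Proof.} (a) Fix a real $a$ such that $A$ is $\Hyp(a)$, and the tree and the ordinals describing $\bG$ are given recursively in $a$. The scheme of $\big(\bG,A/p,\neg(A/p)\big)$ is effective relative to $(a,p)$, uniformly in $p$. By Lemma \ref{equiv} and Theorem \ref{scheme}, $A/p\in\bG(\delta)$ exactly when the set $\partial_\emptyset(H)$, computed relative to $(a,p)$, is empty. This set has a $\Ana(a,p)$ index independent of $p$, so the condition is $\Coa(a)$.\smallskip

(b) By $(*)$ and Lemma \ref{equiv}, there are Borel cylinders $C_j$ and $S_0\in\bG$ such that $x\in A\Leftrightarrow\big(\chi_{C_j}(x)\big)_j\in S_0$ if $x\in[L]$. Choose $k_0<k_1<\ldots$ such that $C_j$ has a base in $X^{k_j}$. Put $g(x)(k_j):=\chi_{C_j}(x)$, the other coordinates of $g(x)$ being $0$, and $S:=\{\alpha\mid\big(\alpha(k_j)\big)_j\in S_0\}$. Then $g$ is Borel and adapted, $S\in\bG$, and $x\in A\Leftrightarrow g(x)\in S$ if $x\in[L]$.

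Every $\delta$-separable set is contained in some $D^\omega$ with $D$ countable. So Lemma \ref{equiv}, applied to $\check\bG$, gives a nonempty countable $D$ such that $(A/q)\cap D^\omega\notin\check\bG(\delta\vert D^\omega)$. We may suppose that $D$ contains the terms of $q$. Consider the game where I plays $\alpha\in\omega^\omega$, II plays $y\in D^\omega$, and II wins if $\alpha\in S\Leftrightarrow y\in A/q$. A winning strategy for I would reduce $(A/q)\cap D^\omega$ continuously to $\neg S$. By Borel determinacy, II wins. This gives an adapted $f:\omega^\omega\rightarrow D^\omega$ with $S=f^{-1}(A/q)$. Let $r(x)$ be $q$ followed by $f\big(g(x)\big)$.\fin

\noindent {\bf Proof of Theorem \ref{quant}.} Choose $\bG\in{\cal W}$, minimal for inclusion, with $A\in\bG(\delta)$.

\head{Case 1.} $A\notin\check\bG(\delta)$.\medskip

We apply Lemma \ref{tail}.(b) with $n=0$.

\head{Case 2.} $A\in\check\bG(\delta)$.

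\head{Claim.} {\it There is a countable ${\cal C}\subseteq{\cal W}$, closed under duality, such that the tree
$${\cal T}:=\{p\in X^{<\omega}\mid\forall\bL\in{\cal C}\ \ A/p\notin\bL(\delta)\}$$
is nonempty and well-founded.}\medskip

Lemma \ref{equiv}, applied to $\bG$ and to $\check\bG$, gives countably many Borel cylinders. Give each $X^n$ a finer zero-dimensional Polish topology making clopen those of their bases which lie in $X^n$. The map $x\mapsto(x\vert n)_n$ identifies $H$ with a closed subset of the product of these spaces. So it induces a zero-dimensional Polish topology $\sigma$ on $H$, coarser than that of $\delta$, for which our cylinders are clopen. View $(H,\sigma)$ as a closed subset of $\omega^\omega$, let $\pi$ be a continuous retraction onto it, and put $A':=\pi^{-1}(A)$. Then $A'\in\bG\cap\check\bG$.

Let $\cal C$ consist of the Wadge classes of the non self-dual sets $A'/s$, $s\in\omega^{<\omega}$, and of their duals. They are contained in $\bG\cap\check\bG$, so $\emptyset\in{\cal T}$ by minimality of $\bG$. Now let $x\in H$. By Lemma \ref{local}, $x$ lies in a basic set $N_s\subseteq\omega^\omega$ such that $A'/s$ is not self-dual. As $N_s\cap H$ is $\delta$-open, it contains $[\{x\vert n\}]$ for some $n$. Then $A/(x\vert n)$ is a $\delta$-continuous pre-image of $A'/s$, and $x\vert n\notin{\cal T}$.\finclaim

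Put $\rk(p):=0$ if $p\notin{\cal T}$, and $\rk(p):=\sup_{a\in X}\big(\rk(pa)+1\big)$ otherwise. The tree $\cal T$ is analytic by Lemma \ref{tail}.(a), so $\theta:=\rk(\emptyset)$ is countable (see 31.1 in [K]). If $\alpha>0$, then
$$\rk(p)\leq\alpha\ \Leftrightarrow\ \forall a\in X\ \ \exists\beta<\alpha\ \ \rk(pa)\leq\beta .$$
By induction, $\{p\mid\rk(p)\leq\alpha\}$ is co-analytic for each $\alpha\leq\theta$.

We construct Borel sets $L_n\subseteq X^n$, and assign to each $p\in L_n$ an ordinal $\rho(p)\leq\theta$, a sequence $q(p)\in X^n$ and, if $\rho(p)=0$, a class $\bL_p\in{\cal C}$. These assignments will be Borel with countable range, and satisfy
$$\begin{array}{ll}
(1) & L_0=\{\emptyset\}\ \wedge\ L_{n+1}=\{pa\mid p\in L_n\wedge\rho(p)>0\wedge a\in X\}\\[4pt]
(2) & \rho(pa)<\rho(p)\ \wedge\ q(p)\subseteq q(pa)\ \mbox{ if }pa\in L_{n+1}\\[4pt]
(3) & \rk(p)\leq\rho(p)\leq\rk\big(q(p)\big)\\[4pt]
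(4) & A/p\in\bL_p(\delta)\ \wedge\ A/q(p)\notin\check\bL_p(\delta)\ \mbox{ if }\rho(p)=0.
\end{array}$$

We first explain how this gives $r$. By (1) and (2), each $x\in H$ has a unique initial segment $p$ with $\rho(p)=0$. The set of these $p$ splits into countably many Borel sets on which the length, $q(p)$ and $\bL_p$ are constant. By (4), Lemma \ref{tail}.(b) applies to each of them. Let $r$ be the union of the resulting maps. It is Borel, takes values in $D^\omega$ for some countable $D$, and $A=r^{-1}(A)$. Suppose that $x\vert m=x'\vert m$. If the segment $p$ associated with $x$ has length at most $m$, then $r(x)$ and $r(x')$ are given by the same adapted map. Otherwise, both extend $q(x\vert m)$. So $r$ is adapted.\medskip

We now carry out the construction. Put $\rho(\emptyset):=\theta>0$ and $q(\emptyset):=\emptyset$, and suppose that level $n$ is complete. By (3), the co-analytic sets $\{pa\in L_{n+1}\mid\rk(pa)\leq\beta<\rho(p)\}$, for $\beta<\theta$, cover $L_{n+1}$. Novikov's theorem gives a Borel $\rho$ on $L_{n+1}$ with $\rk(pa)\leq\rho(pa)<\rho(p)$. If $\rho(pa)=0$, then $pa\notin{\cal T}$. So Novikov's theorem and Lemma \ref{tail}.(a) also give a Borel choice of $\bL_{pa}\in{\cal C}$ with $A/pa\in\bL_{pa}(\delta)$. We put $q(pa):=q(p)b$, where $b\in X$ is chosen as follows.\medskip

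\noindent {\bf 2.1} If $\rho(pa)>0$, then $\rho(pa)<\rk\big(q(p)\big)$, and we choose $b$ with $\rk\big(q(p)b\big)\geq\rho(pa)$.\medskip

\noindent {\bf 2.2} If $\rho(pa)=0$, we note that $q(p)\in{\cal T}$, so that $A/q(p)\notin\check\bL_{pa}(\delta)$. By $(*)$, we can choose $b$ with $A/\big(q(p)b\big)\notin\check\bL_{pa}(\delta)$.\medskip

We let $b$ depend only on $\big(q(p),\rho(pa)\big)$ in 2.1, and only on $\big(q(p),\bL_{pa}\big)$ in 2.2. Then $q$ is Borel with countable range.\fin

\noindent {\bf Proof of Corollary \ref{games}.} Theorem \ref{quant} gives maps $r_A$ and $r_B$, and we may use the same countable set $D$ for both. The game with moves restricted to $D$ is determined. If II has a winning strategy in it, then II wins the full game by applying this strategy to the successive terms of $r_A(x)$. If I has one, then I applies it to the successive terms of $r_B(y)$. In both cases the resulting strategy is Borel.\fin

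\section{Two counterexamples}

In each example, $d$ is a Borel metric, and $A$ is a Borel set in $\bS^0_2(d)\setminus\bS^*_2(d)$.

\head{(A) Without completeness}\medskip

Let $X:=(2^\omega)^{\mathbb{Z}}$, with a compatible metric $d_0\leq 1$. Put $d(x,y):=d_0(x,y)$ if $x,y$ are in the same orbit of the shift, and $d(x,y):=1$ otherwise. Then $d$ refines the topology of $X$. A set meeting each orbit at most once is $d$-closed, so every subset of $X$ is $\bS^0_2(d)$. Let $Q\subseteq 2^\omega$ be countable and dense, and $A:=\{x\mid x(0)\notin Q\}$.

Suppose that $A$ is a countable union of Borel $d$-closed sets. View $2^\omega$ as the topological sum of $2^\omega\setminus Q$ and the discrete space $Q$, and let $\sigma$ be the resulting Polish product topology on $X$. One of our closed sets, say $F$, is $\sigma$-comeager in a nonempty basic open box $V=\prod_iV_i$ with $V_0\cap Q=\emptyset$. The orbit $\cal O$ of a $\sigma$-generic point is $\sigma$-dense and satisfies ${\cal O}\cap V\subseteq F$. Choose $q\in Q$ in the usual closure of $V_0$. The box obtained from $V$ by replacing $V_0$ with $\{q\}$ is $\sigma$-open, so it contains some $y\in{\cal O}$. This point is in the $d_0$-closure of $V$, hence in that of ${\cal O}\cap V$. Thus $y\in\overline{F}\setminus A$, a contradiction.

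\head{(B) Without refinement of the topology}\medskip

Let $X:=2\times 2^\omega\times(2^\omega)^{\omega\times\omega}$. For $x=(i,\alpha,e)$, let $z_{n,k}(x)$ be the concatenation of $\alpha\vert n$, $1-\alpha(n)$ and $e(n,k)$. Let $C(x)$ be the set of all the $z_{n,k}(x)$, together with $\alpha$ if $i=1$. So $i=1$ exactly when $\alpha\in C(x)$. Write $x\sim_nx'$ if $C(x)=C(x')$, $\alpha\vert n=\alpha'\vert n$, and $e,e'$ agree on $n\times\omega$. Then
$$d(x,x'):=\inf\big(\{1\}\cup\{2^{-n-1}\mid x\sim_nx'\}\big)$$
is a Borel ultrametric. It is complete. Indeed, a Cauchy sequence has eventual values $C,\alpha,e$, and for each $n$ the set $C\setminus N_{\alpha\vert n}$ consists of the points $z_{m,k}$, $m<n$, determined by $\alpha$ and $e$. So the sequence converges to $\big(\chi_C(\alpha),\alpha,e\big)$.

Let $A:=\{x\mid i=1\}$. On the $\sim_0$-class associated with a countable set $C$, the set $A$ is the union over $v\in C$ of the $d$-closed sets defined by $\alpha=v$. Distinct classes are at distance $1$, so $A\in\bS^0_2(d)$.

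\head{Claim.} {\it Every $\sim_0$-invariant Borel set $B$ is meager or comeager in $X$.}\medskip

Let $\hat B\subseteq(2^\omega)^\omega$ be the set of enumerations of the sets $C(x)$, $x\in B$. It is analytic and invariant under permutations of the coordinates, so it is meager or comeager (see 8.46 in [K]). It is disjoint from the corresponding set for $\neg B$. So it is enough to show that $B$ is meager if $\hat B$ is.

Fix $i$. Let $\pi$ range over the Polish space of bijections from $\omega$ onto $\omega\times\omega$, with one more index for $\alpha$ if $i=1$. The map $(\alpha,e,\pi)\mapsto(z_{\pi(j)})_j$ is continuous. It sends each nonempty open set to a somewhere dense set: finitely many prescribed terms can be varied independently in small open sets, and unused indices can place the other terms in any open sets. So the pre-image of $\hat B$ is meager, and the Kuratowski-Ulam theorem shows that $B$ is meager.\finclaim

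If $B$ is Borel and $\sim_n$-invariant, then the claim applies to each section of $B$ obtained by fixing $\alpha\vert n$ and the restriction of $e$ to $n\times\omega$. Hence $(0,\alpha,e)\in B\Leftrightarrow(1,\alpha,e)\in B$ for comeager many $(\alpha,e)$. The sets with this last property form a $\sigma$-algebra, which contains $\bS^*_1(d)$ by Lemma \ref{open}.(b). So $A$ is in none of the classes $\bS^*_\xi(d)$.

\section{References}

\noindent [B]\ \ R. Barua, On Borel hierarchies of countable products of Polish spaces, {\it Real Anal. Exchange} 16 (1990-91), 60-66

\noindent [B-M]\ \ R. Barua and A. Maitra, Borel hierarchies in infinite products of Polish spaces, {\it Proc. Indian Acad. Sci. Math. Sci.} 117, 2 (2007), 205-211

\noindent [BY-Be-Me]\ \ I. Ben Yaacov, A. Berenstein and J. Melleray, Polish topometric groups, {\it Trans. Amer. Math. Soc.} 365 (2013), 3877-3897

\noindent [D-G-HT-T]\ \ A. Day, N. Greenberg, M. Harrison-Trainor and D. Turetsky, An effective classification of Borel Wadge classes, arXiv:2211.07961

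\noindent [H-Ma-S]\ \ L. Harrington, D. Marker and S. Shelah, Borel orderings, {\it Trans. Amer. Math. Soc.} 310 (1988), 293-302

\noindent [K]\ \ A. S. Kechris, {\it Classical Descriptive Set Theory}, Springer-Verlag, 1995

\noindent [Ki-Sa]\ \ T. Kihara and K. Sasaki, A syntactic approach to Borel functions: some extensions of Louveau's theorem, arXiv:2103.02950

\noindent [L1]\ \ D. Lecomte, A dichotomy characterizing analytic digraphs of uncountable Borel chromatic number in any dimension, {\it Trans. Amer. Math. Soc.} 361 (2009), 4181-4193

\noindent [L2]\ \ D. Lecomte, Potential Wadge classes, {\it Mem. Amer. Math. Soc.} 221, 1038 (2013)

\noindent [Lo1]\ \ A. Louveau, A separation theorem for $\Ana$ sets, {\it Trans. Amer. Math. Soc.} 260 (1980), 363-378

\noindent [Lo2]\ \ A. Louveau, Some results in the Wadge hierarchy of Borel sets, {\it Cabal Seminar 79-81}, Lecture Notes in Math. 1019 (1983), 28-55

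\noindent [Lo-SR1]\ \ A. Louveau and J. Saint Raymond, Borel classes and closed games: Wadge-type and Hurewicz-type results, {\it Trans. Amer. Math. Soc.} 304 (1987), 431-467

\noindent [Lo-SR2]\ \ A. Louveau and J. Saint Raymond, The strength of Borel Wadge determinacy, {\it Cabal Seminar 81-85}, Lecture Notes in Math. 1333 (1988), 1-30

\noindent [M-P-R]\ \ A. Maitra, V. Pestien and S. Ramakrishnan, Domination by Borel stopping times and some separation properties, {\it Fund. Math.} 135 (1990), 189-201

\noindent [Mo]\ \ Y. N. Moschovakis, {\it Descriptive set theory}, North-Holland, 1980

\noindent [W]\ \ W. W. Wadge, {\it Reducibility and determinateness on the Baire space}, Ph.D. thesis, University of California, Berkeley, 1983

\end{document}
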